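\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
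\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}

\title{Generic uniqueness, rigidity and hierarchical structure for minimizers of the elliptic system $\Delta u=W_u(u)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that minimizing junctions of the vector Allen--Cahn system are unique and nondegenerate for a generic potential. For every finite reflection group this yields, on an open and dense set of potentials, the splitting and the full hierarchy of limits conjectured by Alikakos and Fusco. Without any symmetry it yields generic uniqueness of the planar triple junction.
\end{abstract}

\section{Introduction}

The bounded entire solutions of the system
\begin{equation}\label{system}
\Delta u=W_u(u),\qquad u:\R^n\to\R^m,
\end{equation}
that minimize the action $\cJ_\Omega(u)=\int_\Omega\frac12|\nabla u|^2+W(u)$ are diffuse counterparts of minimal cones. For $m=1$ their classification starts from two elementary facts: the one-dimensional transition profile is unique up to translation, and it is nondegenerate. For $m\ge2$ there are further building blocks, the junctions, where three or more phases meet. Their existence is well studied, with symmetry \cite{bgs,gs,af11,a,f} and without it \cite{ag,ss,afg}. Their uniqueness and nondegeneracy usually have to be assumed, since there is no maximum principle and, as a rule, no formula. In this paper we show that both properties hold for a generic potential, and we derive the consequences for the structure of minimizers. Our main results are Theorem \ref{main}, in the setting of reflection groups, and Theorem \ref{triple}, where no symmetry is assumed.

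Let $G$ be a finite reflection group acting on $V=\R^k$ without nonzero fixed vectors. We regard $V$ as a subspace of both $\R^n$ and $\R^m$, and $G$ acts trivially on the orthogonal complements. Let $R$ be the set of unit normals to the mirrors, $\alpha_1,\dots,\alpha_k$ a simple system and $R^+$ the corresponding positive roots. Set
\[
\Phi=\{y\in\R^m:\ \alpha_i\cdot y\ge0,\ i=1,\dots,k\}.
\]
We fix $a\in\Phi$ and $M>|a|$. We denote by $\cW$ the set of potentials that satisfy the following two hypotheses, with the topology of $C^\infty$ convergence on compact sets.
\begin{description}
\item[${\bf H}_1$] $W\in C^\infty(\R^m)$ is $G$-invariant, and $W_u(y)\cdot y>0$ for $|y|\ge M$.
\item[${\bf H}_2$] $W\ge0$, the only zero of $W$ in $\Phi$ is $a$, and $W_{uu}(a)$ is positive definite.
\end{description}
The point $a$ may lie on any face of $\Phi$.

For $I\subset S=\{1,\dots,k\}$ let $G_I$ be the group generated by the reflections in $\alpha_i^\perp$, $i\in I$. Let $V_I$ be the span of these $\alpha_i$, and put $R_I=R\cap V_I$ and $R_I^+=R^+\cap V_I$. In a space $V_I\times\R^d$ we write $x_I$ for the projection on $V_I$, and we call $F_I=\{x:\alpha_i\cdot x\ge0,\ i\in I\}$ the chamber.

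\begin{definition}
Let $\Omega\subset V_I\times\R^d$ be open and $G_I$-invariant. A map $u\in H^1_{\rm loc}(\Omega;\R^m)$ is \emph{$I$-positive} if $u(gx)=gu(x)$ for $g\in G_I$ and $u(F_I\cap\Omega)\subset\Phi$. A bounded $I$-positive map $u$ is an \emph{$I$-minimizer} if $\cJ_{\Omega'}(u)\le\cJ_{\Omega'}(w)$ whenever $\Omega'\Subset\Omega$ and $w$ is $I$-positive and agrees with $u$ outside $\Omega'$. An $I$-minimizer $u$ on $V_I$ is \emph{hyperbolic} if, for some $c>0$ and all $G_I$-equivariant $v\in H^1(V_I;\R^m)$,
\begin{equation}\label{hyp}
Q_u(v):=\int|\nabla v|^2+W_{uu}(u)v\cdot v\ \ge\ c\|v\|^2_{H^1}.
\end{equation}
\end{definition}

Positivity is the structural property of the equivariant solutions of \cite{af11,a,f}. Minimizing among positive maps on large balls and passing to the limit, as in \cite{f,afs}, produces an $S$-minimizer. A positive map that is a symmetric minimizer in the sense of \cite{af14} is also an $S$-minimizer. For $I=\emptyset$ the space $V_I$ is a point, integration means evaluation, and the minimizer is $a$.

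\begin{theorem}\label{main}
There is an open and dense set $\cW_*\subset\cW$ such that the following holds for every $W\in\cW_*$, $I\subset S$ and $d\ge0$.
\begin{description}
\item[(i)] There is exactly one $I$-minimizer $U_I$ on $V_I$. It solves \eqref{system} and it is hyperbolic.
\item[(ii)] The only $I$-minimizer on $V_I\times\R^d$ is $x\mapsto U_I(x_I)$.
\item[(iii)] There are $K,\kappa>0$ such that every $I$-minimizer $u$ with $|u|\le M$, on any invariant open set $\Omega\subset V_I\times\R^d$, satisfies
\begin{equation}\label{exp}
|u(x)-U_I(x_I)|\le Ke^{-\kappa\dist(x,\partial\Omega)},\qquad x\in\Omega .
\end{equation}
\item[(iv)] Let $u$ be the $S$-minimizer on $\R^n$, and let $\nu\in F_S$ be a unit vector with stabilizer $G_I$. Then
\begin{equation}\label{limit}
\lim_{\lambda\to+\infty}u(x+\lambda\nu)=U_I(x_I),
\end{equation}
at an exponential rate, locally uniformly in $x$. By equivariance the limit exists in every direction.
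\end{description}
\end{theorem}

Alikakos and Fusco \cite{af14} conjectured that the limit \eqref{limit} exists for every $\nu$ and is a solution equivariant under the stabilizer of $\nu$. For directions inside the region occupied by one phase this follows from \cite{af11,a,f}. In \cite{af14} it is proved for directions inside a wall of that region, assuming that the one-dimensional connection is unique and hyperbolic. The splitting (ii) is obtained there for the groups of order two and six, in the second case with the same assumptions on the planar triple junction. The authors expected the higher levels to follow if uniqueness and hyperbolicity are assumed at each of them; see also \cite{af15,afs}. Theorem \ref{main} carries out this program for all groups and all dimensions, and it proves the assumptions, in the form in which they are needed, for an open and dense set of potentials.

Some restriction on $W$ is necessary: the layered solutions of \cite{abg} show that uniqueness and splitting can fail. We do not decide whether the limit \eqref{limit} exists for every $W\in\cW\setminus\cW_*$.

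Our second result concerns triple-well potentials on $\R^2$ with no symmetry. Indices are taken modulo $3$.
\begin{description}
\item[${\bf H}_3$] $W\in C^\infty(\R^2)$ is nonnegative and has exactly three zeros $a_1,a_2,a_3$. The matrices $W_{uu}(a_j)$ are positive definite, and $W_u(y)\cdot y>0$ for $|y|\ge M$.
\item[${\bf H}_4$] The least actions $\sigma_j$ of paths from $a_j$ to $a_{j+1}$ satisfy the strict triangle inequalities. The minimizing connection $\bar u_j$ is unique up to translation, and $\bar u_j'$ spans the $L^2$ kernel of $T_j=-\partial_s^2+W_{uu}(\bar u_j)$.
\end{description}
The uniqueness and the kernel condition in ${\bf H}_4$ can always be achieved by a small perturbation; see the Remark at the end of the paper. We normalize $\bar u_j$ by $\int s|\bar u_j'|^2ds=0$. Let $\tau_1=(1,0),\tau_2,\tau_3$ be the unit vectors, in counterclockwise order, with $\sum\sigma_j\tau_j=0$. Let $n_j$ be $\tau_j$ rotated by $\pi/2$, and $C_j=\{x:\tau_j\cdot x=\max_i\tau_i\cdot x\}$.

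\begin{definition}
A solution $u:\R^2\to\R^2$ of \eqref{system} is a \emph{triple junction} if, after an orthogonal change of the variable $x$, there are numbers $h_j$ such that
\[
u(x)-\bar u_j(n_j\cdot x-h_j)\to0\quad\text{as }|x|\to\infty,\ x\in C_j,\qquad j=1,2,3 .
\]
It is \emph{centered} if this holds in the given variable with all $h_j=0$. It is \emph{nondegenerate} if every solution of $\Delta v=W_{uu}(u)v$ with polynomial growth has the form $Du\,X$, where $X$ is a Killing field, that is, an infinitesimal rigid motion.
\end{definition}

In the next two statements a minimizer is understood with respect to all compactly supported variations.

\begin{theorem}\label{triple}
Let $\cV$ be the set of potentials that satisfy ${\bf H}_3$ and ${\bf H}_4$, or its subset with prescribed $\sigma_1,\sigma_2,\sigma_3$, with the topology of $C^\infty$ convergence on compact sets. There is a dense $G_\delta$ set $\cV_*\subset\cV$ such that, for $W\in\cV_*$, every triple junction is nondegenerate and, up to isometries of the plane, at most one triple junction is a minimizer.
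\end{theorem}

For $\sigma_1=\sigma_2=\sigma_3$ the following is known under ${\bf H}_3$ and ${\bf H}_4$; see the summary in \cite[Section 2.2]{g3}. A bounded entire minimizer on $\R^2$ is either constant, or a one-dimensional connection \cite[Theorem 1.3]{ss}, or a triple junction in the above sense \cite{g1,g2}. Moreover the third case occurs \cite{ag,ss}. Together with Theorem \ref{triple} this gives a complete classification.

\begin{corollary}
Prescribe $\sigma_1=\sigma_2=\sigma_3$ and let $W\in\cV_*$. Up to isometries of the plane there are exactly seven bounded entire minimizers $u:\R^2\to\R^2$: three constants, three connections, and one triple junction, which is nondegenerate.
\end{corollary}

Geng \cite{g3} recently obtained this classification for one quartic potential, by means of an explicit calibration, and asked for a broader class of potentials for which it holds.

The difficulty in both theorems is that the only parameter is a function on the target. Adding $\varphi$ to $W$ changes the action, to first order, by $\int\varphi(u)$, and this quantity does not see volume-preserving changes of the variable $x$. So the usual transversality argument, as in \cite{w}, and the argument of Ma\~n\'e \cite{m} for generic uniqueness break down. They are adequate for one-dimensional connections, where generic nondegeneracy goes back to \cite{sc}. We therefore go to second order in $\varphi$. When $\varphi$ oscillates rapidly, the second-order term measures the matrix $Du\,Du^T$, and so it detects every change of variable other than a rigid motion. The idea of repairing a failure of transversality by showing, with rapidly oscillating functions, that an operator has infinite rank is due to Henry \cite{he}, who used it for perturbations of the domain.

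The paper is organized as follows. Theorem \ref{main} is proved in Section \ref{sec-main}. Sections \ref{sec-basic} and \ref{sec-exp} derive (ii)--(iv) from (i). Section \ref{sec-pert} contains the perturbation lemmas, which serve both theorems, and Section \ref{sec-concl} shows that (i) is generic. Theorem \ref{triple} is proved in Section \ref{sec-triple}.

\section{The proof of Theorem \ref{main}}\label{sec-main}

We use the following facts on reflection groups \cite[Chapter 1]{hu}. Every orbit meets $\Phi$ exactly once, and $|y-y'|\le|y-gy'|$ for $y,y'\in\Phi$. The stabilizer of $y\in\Phi$ is generated by the simple reflections that fix $y$. The group $G_I$ permutes $R^+\setminus R_I$. We also use unique continuation: a field with $|\Delta v|\le C|v|$ on a connected open set that vanishes on a ball vanishes identically.

\subsection{Basic lemmas}\label{sec-basic}

Radial projection onto a ball of radius at least $M$ preserves $I$-positivity and does not increase the action. We may therefore modify $W$ outside a large ball, and we assume that $W_{uu}$ is bounded. The $I$-positive maps form a convex cone. An equivariant map belongs to it if and only if
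\begin{equation}\label{signs}
(\alpha\cdot u)(\alpha\cdot x)\ge0\ \text{ for }\alpha\in R_I^+,\qquad \alpha\cdot u\ge0\ \text{ for }\alpha\in R^+\setminus R_I .
\end{equation}

For $J\subset I$ let $D_J=\{x:\alpha\cdot x>0\text{ for }\alpha\in R_I^+\setminus R_J\}$. This set is $G_J$-invariant, and its translates by the cosets $G_I/G_J$ are disjoint. A variation supported in $D_J$ can thus be extended equivariantly, and so \emph{an $I$-minimizer in $\Omega$ is a $J$-minimizer in $\Omega\cap D_J$}. For $x\in F_I$ we have $\dist(x,\partial D_J)\ge c\min_{i\in I\setminus J}\alpha_i\cdot x$.

For a bounded solution $u$ we set $L_u=-\Delta+W_{uu}(u)$ and
\[
E_u(v)=\int\tfrac12|\nabla v|^2+W(u+v)-W(u)-W_u(u)\cdot v,\qquad v\in H^1 .
\]
This functional is continuous on $H^1$. It equals $\cJ(u+v)-\cJ(u)$ when $v$ has compact support.

\begin{lemma}\label{basic}
{\rm(i)} An $I$-minimizer is a smooth solution of \eqref{system}. If it is defined on all of $V_I\times\R^d$, then $|u|\le M$ and $Q_u(v)\ge0$ for all equivariant $v\in H^1$.

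{\rm(ii)} Let $W_l\to W$ in $C^2(\overline B_M)$. Let $u_l$ be $I$-minimizers for $W_l$, with $|u_l|\le M$, in domains that exhaust $V_I\times\R^d$. Then a subsequence converges in $C^1_{\rm loc}$ to an $I$-minimizer for $W$. There exists an $I$-minimizer on $V_I$.

{\rm(iii)} Let $u$ be an $I$-minimizer on $V_I\times\R^d$, let $v\in H^1$, and let $u+v$ be $I$-positive. Then $E_u(v)\ge0$. If $v$ is bounded, equality holds if and only if $u+v$ is an $I$-minimizer.
\end{lemma}

\begin{proof}
(i) We use an elliptic version of the gradient flow argument of \cite{af11,a}. Let $B\Subset\Omega$ be the union of the $G_I$-translates of a ball, and let $\Lambda>\sup|W_{uu}|$. Let $H$ be the space of equivariant fields in $H^1_0(B)$, with the scalar product $\langle v,w\rangle=\int\nabla v\cdot\nabla w+\Lambda v\cdot w$. For $w\in u+H$ define $\Psi w\in u+H$ by
\[
(-\Delta+\Lambda)\Psi w=\Lambda w-W_u(w)\quad\text{in }B .
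\]
By symmetry $\alpha\cdot W_u$ vanishes on $\alpha^\perp$, so
\begin{equation}\label{wall}
|\alpha\cdot W_u(y)|\le\Lambda|\alpha\cdot y| .
\end{equation}
Hence $\alpha\cdot(\Lambda w-W_u(w))$ has the sign of $\alpha\cdot w$. Apply the maximum principle to $\alpha\cdot\Psi w$, in $B$ if $\alpha\in R^+\setminus R_I$ and in $B\cap\{\alpha\cdot x>0\}$ if $\alpha\in R_I^+$. By \eqref{signs}, $\Psi$ preserves $I$-positivity. Testing the equation with $z=w-\Psi w$ and using Taylor's formula we get $\cJ_B(w)-\cJ_B(\Psi w)\ge\frac12\langle z,z\rangle$. Thus $\Psi u=u$, which is \eqref{system}.

Now let $u$ be entire. Some limit of translates of $u$ attains $\sup|u|$, and $\Delta|u|^2\ge2u\cdot W_u(u)$. This gives $|u|\le M$.

Let $B$ be a ball centered at $0$. The operator $\Psi'=(-\Delta+\Lambda)^{-1}(\Lambda-W_{uu}(u))$ is compact, self-adjoint and nonnegative on $H$, and $Q_u(v)=\langle v-\Psi'v,v\rangle$. Let $\mathcal C\subset H$ be the closure of the cone of all $t(w-u)$, with $t\ge0$ and $w\in u+H$ $I$-positive. Minimality gives $Q_u\ge0$ on $\mathcal C$. Differentiating $\Psi(u+t(w-u))$ at $t=0^+$ gives $\Psi'\mathcal C\subset\mathcal C$.

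The space $\mathcal C-\mathcal C$ is dense in $H$. Indeed, let $v\in C_c^\infty(B)$ be equivariant, and put $p=\chi\,(x_I+\omega)$. Here $\chi\ge0$ is a radial cut-off equal to $1$ on the support of $v$, and $\omega\in V\cap V_I^\perp$ has $\alpha_j\cdot\omega$ large for $j\notin I$. Then $p$ and $v+Cp$ are $I$-positive for large $C$, so both lie in $\mathcal C$.

Suppose the top eigenvalue $\lambda$ of $\Psi'$ exceeds $1$. Choose $v\in\mathcal C$ not orthogonal to its eigenspace. Then $(\Psi'/\lambda)^lv$ converges to an eigenvector in $\mathcal C$, on which $Q_u<0$. This is a contradiction.

(ii) Elliptic estimates give a $C^1_{\rm loc}$ limit $u$. Let $w$ be a competitor for $u$ with $|w|\le M$, and let $\eta$ be an invariant cut-off equal to $1$ where $w\ne u$. Compare $u_l$ with $\eta w+(1-\eta)u_l$ and pass to the limit. For existence, minimize among $I$-positive maps in $H^1_0(B_l)$ and let $l\to\infty$.

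(iii) The maps $u+\chi(x/l)v$ are $I$-positive, so $E_u(v)\ge0$. For compactly supported $z$ we have $\cJ(u+v+z)-\cJ(u+v)=E_u(v+z)-E_u(v)$. Hence $E_u(v)=0$ implies that $u+v$ is a minimizer. Conversely, if $u+v$ is a minimizer, then the two equations give $E_u(v)+E_{u+v}(-v)=0$, and both terms are nonnegative.
\end{proof}

The next lemma is a hole-filling argument in the manner of \cite{wi}. Given $x_0$, put $\eta_r=\min\{1,(r+1-\dist(x,G_Ix_0))^+\}$.

\begin{lemma}\label{hole}
Let $u$ be an $I$-minimizer and $U$ an $I$-positive solution in $\Omega$, both bounded by $M$. Let $v=u-U$ and let $1\le\ell\le\dist(x_0,\partial\Omega)-2$ be an integer. Assume
\begin{equation}\label{gap}
E_U(\eta_rv)\ge c\|\eta_rv\|_{H^1}^2,\qquad r=1,\dots,\ell .
\end{equation}
Then $|v(x_0)|\le Ke^{-\kappa\ell}$. The constants $K,\kappa>0$ depend only on $c$, $G$, $M$, the dimensions and $\|W\|_{C^2(\overline B_M)}$.
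\end{lemma}

\begin{proof}
Write $\eta=\eta_r$. Since $u-\eta v$ is $I$-positive, minimality gives
\[
E_U(\eta v)\le\cJ(U+\eta v)-\cJ(U)+\cJ(u-\eta v)-\cJ(u).
\]
The integrand on the right is at most $-\nabla(\eta v)\cdot\nabla((1-\eta)v)+C\eta(1-\eta)|v|^2$, which vanishes a.e.\ where $\eta\in\{0,1\}$. Let $I(r)$ be the integral of $|v|^2+|\nabla v|^2$ over $\{\dist(x,G_Ix_0)<r\}$. Then $c\,I(r)\le C(I(r+1)-I(r))$. Hence $I(1)\le\vartheta^\ell I(\ell+1)$ with $\vartheta<1$, while $I(\ell+1)$ grows polynomially in $\ell$. Finally $|v(x_0)|^2\le C\,I(1)$, because $|\Delta v|\le C|v|$.
\end{proof}

\subsection{The exponential estimate}\label{sec-exp}

Let $\cW_I$ be the set of potentials for which statement (i) of Theorem \ref{main} holds for every subset of $I$, and let $\cW_I^-=\bigcap_{J\subsetneq I}\cW_J$. By ${\bf H}_2$ we have $\cW_\emptyset=\cW$. We regard $U_I$ as a function on $V_I\times\R^d$. By Fubini's theorem it is an $I$-minimizer there, and it satisfies \eqref{hyp} there.

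\begin{proposition}\label{prop}
Let $W\in\cW_I$ and $d\ge0$.

{\rm(a)} $U_I$ is the only $I$-minimizer on $V_I\times\R^d$.

{\rm(b)} There is a $C^2(\overline B_M)$-neighborhood $\cN$ of $W$ in $\cW$ such that $\cN\subset\cW_I$ and \eqref{exp} holds for every $W'\in\cN$, with its own $U_I$ and with uniform constants. If $W'\in\cN$ agrees with $W$ near $U_I(V_I)$, then the two potentials have the same $U_I$.
\end{proposition}

\begin{proof}
We argue by induction on $|I|$. Let $u$ be an $I$-minimizer on $V_I\times\R^d$. Applying (b) for $J\subsetneq I$ in $D_J$ we obtain
\begin{equation}\label{hier}
|u(x)-U_J(x_J)|\le Ke^{-\kappa\dist(x,\partial D_J)},\qquad x\in D_J .
\end{equation}
If $I\neq\emptyset$, each $x\in F_I$ satisfies $\alpha_i\cdot x\ge c|x_I|$ for some $i\in I$. Take $J=I\setminus\{i\}$ in \eqref{hier} and use elliptic estimates. It follows that any two $I$-minimizers $u,u'$ on $V_I\times\R^d$ satisfy
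\begin{equation}\label{close}
|u-u'|+|\nabla(u-u')|\le Ke^{-\kappa|x_I|}.
\end{equation}
For $I=\emptyset$ this is trivial. Note that \eqref{hier} and \eqref{close} only require $W\in\cW_I^-$, and that their constants are locally uniform in $W$.

(a) Consider the fields $w$ on $V_I$ such that $U_I+w$ is $I$-positive, $|U_I+w|\le M$ and $|w|+|\nabla w|\le2Ke^{-\kappa|x|}$. They form a set that is bounded in $H^1$ and compact in $L^2\cap L^\infty$. On this set $E_{U_I}$ is lower semicontinuous. By Lemma \ref{basic}(iii) and uniqueness it is positive for $w\neq0$. By hyperbolicity it is at least $c\|w\|_{H^1}^2$ when $\|w\|_\infty$ is small. Therefore $E_{U_I}(w)\ge c\|w\|^2_{H^1}$ on the whole set.

By \eqref{close}, the restrictions of $\eta_r(u-U_I)$ to the slices $V_I\times\{\xi\}$ belong to this set. Integrating in $\xi$ we get \eqref{gap} for all $r$ and $x_0$. Lemma \ref{hole} with $\ell\to\infty$ gives $u=U_I$.

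(b) We claim that for each $\epsilon>0$ there are $\cN$ and $r_0$ with the following property: if $u$ is an $I$-minimizer in $\Omega$ for some $W'\in\cN$, and $|u|\le M$, then
\begin{equation}\label{small}
|u(x)-U_I(x_I)|\le\epsilon\qquad\text{whenever }\dist(x,\partial\Omega)\ge r_0 .
\end{equation}
Otherwise there are $W_l\to W$, minimizers $u_l$ in $\Omega_l$, and points $x_l\in F_I$ with $\dist(x_l,\partial\Omega_l)\to\infty$ at which the inequality fails. Along a subsequence there is $J\subset I$ such that $\alpha_i\cdot x_l$ is bounded for $i\in J$ and tends to infinity for $i\in I\setminus J$. Then $(x_l)_J$ is bounded, and $x_l'=x_l-(x_l)_J$ is fixed by $G_J$. Both $u_l(x_l'+\cdot)$ and $U_I(x_l'+\cdot)$ are $J$-minimizers in domains that exhaust the space. By Lemma \ref{basic}(ii) and (a) for $J$, both converge locally uniformly to $U_J$. This contradiction proves the claim.

Take $\epsilon$ and $\cN$ small. Let $U$ be any $I$-positive solution on $V_I$ for $W'\in\cN$, with $|U|\le M$ and $\|U-U_I\|_\infty\le\epsilon$. By \eqref{hyp} for $U_I$ and Taylor's formula, $U$ satisfies \eqref{hyp} for $W'$, and \eqref{gap} holds for $W'$ as long as $|u-U|\le2\epsilon$ on the support of $\eta_r$. So \eqref{small} and Lemma \ref{hole} give
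\[
|u(x)-U(x_I)|\le Ke^{-\kappa\dist(x,\partial\Omega)}.
\]
By \eqref{small} we may take for $U$ any $I$-minimizer for $W'$ on $V_I$. This gives uniqueness, hyperbolicity and \eqref{exp}. If $W'=W$ near $U_I(V_I)$, we may also take $U=U_I$.
\end{proof}

\begin{lemma}\label{spectrum}
Let $I\ne\emptyset$, $W\in\cW_I^-$, and let $u$ be an $I$-minimizer on $V_I$. On equivariant fields in $L^2$ the essential spectrum of $L_u$ lies in $[c,\infty)$ for some $c>0$. In particular $u$ is hyperbolic if $L_u$ has trivial kernel.
\end{lemma}

\begin{proof}
Choose $G_I$-invariant functions $\chi_i$, $i\in I$, homogeneous of degree zero and Lipschitz on the unit sphere, with $\sum\chi_i^2=1$ and $\alpha_i\cdot x\ge c|x|$ on $F_I\cap\operatorname{supp}\chi_i$. Let $v$ be equivariant and vanish in $B_r$. Then
\[
Q_u(v)\ge\sum_i Q_u(\chi_iv)-Cr^{-2}\|v\|_{L^2}^2 .
\]
Put $J=I\setminus\{i\}$. The field $\chi_iv$ consists of disjoint copies of a $G_J$-equivariant field supported in $D_J$. On the support of the latter, $u-U_J$ is small for large $r$, by \eqref{hier}. Since $U_J$ is hyperbolic, $Q_u(v)\ge c\|v\|^2_{L^2}$ for large $r$. Persson's argument \cite{agm} gives the first assertion. The second follows because $Q_u\ge0$.
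\end{proof}

\subsection{Perturbation lemmas}\label{sec-pert}

Let $u$ be a bounded entire solution. Let $A\subset\R^m$ be a compact set such that $\dist(u(x),A)$ is bounded away from zero for large $|x|$, and let $\cP$ be the Fr\'echet space of smooth functions supported in $A$. In the symmetric setting the elements of $\cP$ are required to be $G$-invariant, and all fields are $G_I$-equivariant. The solutions $u+w$ for the potential $W+\varphi$ are the zeros of
\[
\cF(\varphi,w)=-\Delta w+W_u(u+w)-W_u(u)+\varphi_u(u+w),\qquad \cF:\cP\times\cX\to\cY .
\]
In the present section
\begin{equation}\label{spaces}
\cY=L^2\cap L^\infty,\qquad \cX=\{w\in\cY:\Delta w\in\cY\}.
\end{equation}
In Section \ref{sec-triple}, $\cX$ and $\cY$ will be exponentially weighted versions of $H^2(\R^2)$ and $L^2(\R^2)$. In both cases $\cX\subset H^2\cap\cY$, and the elements of $\cX$ are bounded and tend to zero at infinity. Near the origin $\cF$ is of class $C^2$ when $\cP$ carries the $C^4$ norm. It is of class $C^\infty$ when $\varphi$ is restricted to a finite-dimensional affine subspace.

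We write $L=L_u:\cX\to\cY$ and assume two properties.
\begin{description}
\item[${\bf P}_1$] The kernel $N$ of $L$ is finite-dimensional, and the range of $L$ has a finite-dimensional complement $\cZ$ made of smooth compactly supported fields. Let $\cG f$ be the unique $w\in\cX$, $L^2$-orthogonal to $N$, with $Lw-f\in\cZ$. On fields supported in a fixed ball, $\cG$ is bounded from $L^2$ to $H^2$.
\item[${\bf P}_2$] For $(\varphi,w)$ near the origin, if $\cF(\varphi,w)\in\cZ$ is orthogonal to $N$, then $\cF(\varphi,w)=0$.
\end{description}

By the implicit function theorem, for small $\varphi$ and small $s\in N$ there is a unique small $w=w(\varphi,s)$ with $w-s\perp N$ and $\cF(\varphi,w)\in\cZ$. Set
\[
h(\varphi,s,v)=\int\cF(\varphi,w(\varphi,s))\cdot v,\qquad v\in N .
\]
By ${\bf P}_2$ the small zeros of $\cF$ correspond to the pairs with $h(\varphi,s,\cdot)=0$. At such a zero, $D_w\cF$ is injective if $\partial_sh$ is a nondegenerate bilinear form on $N$.

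The derivative of $w(\cdot,0)$ at $0$ in the direction $\varphi$ is $w_\varphi=-\cG\varphi_u(u)$. Since $N$ is orthogonal to the range of $L$, the second derivative of $h(\cdot,0,v)$ at $0$ is the quadratic form
\begin{equation}\label{q}
q_v(\varphi)=\int W_{uuu}(u)[w_\varphi,w_\varphi,v]+2\varphi_{uu}(u)[w_\varphi,v].
\end{equation}

If $N=0$, the small zeros of $\cF$ form a single branch $w(\varphi)$. Its action is measured by $e(\varphi)=E_u(w(\varphi))+\int\varphi(u+w(\varphi))$. The equation gives $\frac{d}{dt}e(t\varphi)=\int\varphi(u+w(t\varphi))$, and hence
\begin{equation}\label{b}
\frac{d^2}{dt^2}e(t\varphi)\Big|_{t=0}=b(\varphi):=\int\varphi_u(u)\cdot w_\varphi .
\end{equation}
If $u_1,u_2$ are two such solutions and $u_2-u_1\in\cX$, then the action of the second branch relative to the first, for the potential $W+\varphi$, is
\begin{equation}\label{rel}
E_{u_1}(u_2-u_1)+e_2(\varphi)-e_1(\varphi).
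\end{equation}

The next lemma is the main computation of the paper.

\begin{lemma}\label{osc}
Let $O$ be a bounded open set which $u$ maps onto a submanifold $\Sigma_0\subset\R^m$ as a finite smooth covering. Let $\zeta\in C_c^\infty(\Sigma_0)$, and let $\theta\in C^\infty(\Sigma_0)$ have no critical points. Assume that $\varphi^\lambda\in\cP$ vanishes near $u(x)$ when $x$ is outside a fixed compact subset of $O$, and that
\[
\varphi^\lambda_u(u)=\big(\nabla_{\Sigma_0}(\zeta\cos\lambda\theta)\big)\circ u\quad\text{in }O .
\]
Put $\beta=(\zeta\nabla_{\Sigma_0}\theta)\circ u$ and $\xi=\nabla(\theta\circ u)$. Then, as $\lambda\to\infty$,
\begin{equation}\label{symb-b}
b(\varphi^\lambda)\to-\frac12\int_O\frac{|\beta|^2}{|\xi|^2}.
\end{equation}
If $v\in N$ and $v=Du\,X$ in $O$ for a vector field $X$, then
\begin{equation}\label{symb-q}
q_v(\varphi^\lambda)\to\int_O\frac{|\beta|^2}{|\xi|^4}\,p_X(\xi),\qquad p_X(\xi):=\xi\cdot DX\,\xi+\tfrac12|\xi|^2\dv X .
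\end{equation}
If this limit is not zero, then $q_v$ has infinite rank on $\cP$.
\end{lemma}

\begin{proof}
Let $\Theta=\theta\circ u$, $f=\varphi^\lambda_u(u)$ and $w=w_{\varphi^\lambda}$. We have $f=-\lambda\beta\sin\lambda\Theta+\beta_1\cos\lambda\Theta$, with $\beta,\beta_1\in C_c^\infty(O)$. In particular $f$ is bounded in $H^{-1}$. Set
\[
\tilde w=\lambda^{-1}|\xi|^{-2}\beta\sin\lambda\Theta .
\]
The terms of order $\lambda$ cancel in $r=L\tilde w+f$. Thus $r$ is supported in a fixed compact set and tends to zero weakly in $L^2$. If $\Pi$ is the orthogonal projection on $N$, then $w=\tilde w-\Pi\tilde w-\cG r$. By ${\bf P}_1$, $w-\tilde w\to0$ weakly in $H^2$, hence strongly in $H^1_{\rm loc}$. Also $Lw+f=r-L\cG r$ lies in $\cZ$ and tends to zero. It follows that
\[
\nabla w-|\xi|^{-2}\beta\otimes\xi\,\cos\lambda\Theta\to0\quad\text{in }L^2_{\rm loc},
\]
and, for every smooth function $g$ on $O$,
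\begin{equation}\label{fw}
\int g\,f\cdot w\to-\frac12\int_O g\,\frac{|\beta|^2}{|\xi|^2}.
\end{equation}
The case $g=1$ is \eqref{symb-b}.

The first term of \eqref{q} tends to zero, because $w$ is bounded in $L^2$, $w\to0$ in $L^2_{\rm loc}$, and $v$ vanishes at infinity. For the second term, cut off $X$ so that it has compact support in $O$ and is unchanged near the supports of the fields $f$. By the chain rule $\varphi^\lambda_{uu}(u)v=\partial_Xf$. Moreover
\[
\int w\cdot\partial_Xf=-\int f\cdot\partial_Xw-\int(\dv X)\,f\cdot w .
\]
Since $-f=-\Delta w+o(1)$ in $L^2_{\rm loc}$, an integration by parts gives
\begin{align*}
-\int f\cdot\partial_Xw&=\int\sum_{i,j}\partial_iw\cdot\partial_jw\;\partial_iX_j-\tfrac12|\nabla w|^2\dv X+o(1)\\
&\to\frac12\int_O\frac{|\beta|^2}{|\xi|^4}\Big(\xi\cdot DX\,\xi-\tfrac12|\xi|^2\dv X\Big).
\end{align*}
Together with \eqref{fw} for $g=\dv X$ this proves \eqref{symb-q}.

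For a fixed $\psi\in\cP$ the associated bilinear form is
\[
q_v(\psi,\varphi^\lambda)=\int W_{uuu}(u)[w_\psi,w,v]+\psi_{uu}(u)[w,v]+w_\psi\cdot\partial_Xf .
\]
The first two terms tend to zero as before. The third does so by repeated integration by parts, since $w_\psi$ is smooth and $\nabla\Theta\ne0$. If $q_v$ had finite rank, $q_v(\varphi)$ would be a quadratic form in finitely many functionals $q_v(\psi_i,\varphi)$. Then $q_v(\varphi^\lambda)$ would tend to zero.
\end{proof}

If the quadratic form $p_X$ vanishes at a point, its trace shows that $\dv X=0$ there, and then $DX$ is antisymmetric. Hence
\begin{equation}\label{killing}
p_X\equiv0\ \text{on a ball}\quad\Longrightarrow\quad X\ \text{is a Killing field on that ball}.
\end{equation}

\begin{lemma}\label{sard}
Assume that $q_v$ has infinite rank for every $v\in N\setminus\{0\}$. Then there are $\epsilon>0$ and a neighborhood $\mathcal U$ of $0$ in $\cX$ with the following property. For all $\varphi$ in an open and dense subset of $\{\varphi\in\cP:\|\varphi\|_{C^4}<\epsilon\}$, the operator $D_w\cF(\varphi,w)$ is injective at every zero $w\in\mathcal U$ of $\cF(\varphi,\cdot)$.
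\end{lemma}

\begin{proof}
Let $p=\dim N$. The case $p=0$ is clear, so let $p\ge1$, and let $\mathbb S$ be the unit sphere of $N$. By compactness of $\mathbb S$ there is a finite-dimensional subspace $P\subset\cP$ on which every $q_v$, $v\in\mathbb S$, has rank at least $2p$. By continuity there are $\epsilon,r>0$ such that the Hessian of $h(\cdot,s,v)$ along $P$ has rank at least $2p$ at $\varphi$, whenever $\|\varphi\|_{C^4}<\epsilon$, $|s|<2r$ and $v\in\mathbb S$.

Consider those $\varphi$ for which $\partial_sh$ is nondegenerate at every $s$ with $|s|\le r$ and $h(\varphi,s,\cdot)=0$. They form an open set. To see that it is dense, fix $\varphi_0$ and let $\varphi=\varphi_0+\pi$ with $\pi\in P$ small. The set
\[
\{(\pi,s,v)\in P\times N\times\mathbb S:\ |s|<2r,\ \partial_\pi h=0\}
\]
is locally contained in a submanifold of codimension $2p$, that is, of dimension $\dim P-1$. Its projection on $P$ therefore has measure zero. For $\pi$ outside this projection, $\partial_\pi h:P\to N^*$ is onto for all $|s|<2r$.

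On the open set where $\partial_\pi h$ is onto, the equation $h(\varphi_0+\pi,s,\cdot)=0$ defines a smooth manifold of dimension $\dim P$. By Sard's theorem almost every $\pi$ is a regular value of its projection on $P$. This means that $\partial_sh$ is nondegenerate at the corresponding zeros.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{sec-concl}

By Proposition \ref{prop} each $\cW_I$ is open. We show that $\cW_I$ is dense in $\cW_I^-$ for $I\neq\emptyset$. By induction $\cW_*=\cW_S$ is then open and dense. Statements (ii) and (iii) are contained in Proposition \ref{prop}, and (iv) follows from (iii) applied in $D_I$.

Fix $W\in\cW_I^-$, and let $\cM(W)$ be the set of $I$-minimizers on $V_I$. Note that, by \eqref{hier}, $U_J$ is a limit of translates of any $I$-minimizer when $J\subsetneq I$.

\step1{The split case.} We call $W$ \emph{split} if $I=I'\cup I''$, where $I''\ne\emptyset$, $V_{I'}\perp V_{I''}$, and $U=U_{I'}$ takes values in $V_{I''}^\perp$. We claim that then $W\in\cW_I$.

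As a function on $V_I$, the map $U$ is $I$-positive. Let $\varpi$ be the folding map, which sends $y\in\R^m$ to the point of its $G_{I''}$-orbit with $\alpha_i\cdot y\ge0$ for $i\in I''$. It commutes with $G_{I'}$, and $\varpi\circ U=U$. If $w$ is $I$-positive, then $\varpi\circ w$ is $I'$-positive and has the same action density. Hence $U\in\cM(W)$, and $U$ is hyperbolic because $U_{I'}$ is.

If $u\in\cM(W)$, then \eqref{close} and Lemma \ref{basic}(iii) give $E_U(\varpi\circ u-U)=E_U(u-U)=0$. So $\varpi\circ u$ is an $I'$-minimizer on $V_I$. By Proposition \ref{prop}(a) it equals $U$, and therefore $u=U$. From now on we assume that $W$ is not split.

\step2{The minimizers near the origin.} Let $u$ be a $J$-minimizer on $V_J$, $J\subset I$. By \eqref{wall}, $|\Delta(\alpha\cdot u)|\le\Lambda|\alpha\cdot u|$. The strong maximum principle and Hopf's lemma give, for each $\alpha\in R^+$, the following alternative. Either $\alpha\cdot u\equiv0$, or else $\alpha\cdot u>0$ everywhere if $\alpha\notin R_J$, and $(\alpha\cdot u)/(\alpha\cdot x)>0$ everywhere, the mirror included, if $\alpha\in R_J$.

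Let $u\in\cM(W)$ and suppose $\alpha\cdot u\equiv0$ for some $\alpha\in R_I$. The $G_I$-orbit of $\alpha$ spans $V_{I''}$ for a connected component $I''$ of the Coxeter graph of $I$. So $u\perp V_{I''}$, hence $U_{I\setminus I''}\perp V_{I''}$, and $W$ is split. Therefore
\begin{equation}\label{strict}
\frac{\alpha\cdot u(x)}{\alpha\cdot x}>0\qquad\text{for }\alpha\in R_I,\ x\in V_I,\ u\in\cM(W).
\end{equation}
By equivariance $Du(0)\alpha$ is a multiple of $\alpha$, and by \eqref{strict} it is a positive multiple. Thus $Du(0)$ is injective. Moreover $u(x)$ is fixed by $G_I$ only for $x=0$.

Define
\[
\Gamma_I=\bigcup_{J\subsetneq I}G\,U_J(V_J),\qquad Z=\{y\in\Phi:\ |y|\le M,\ \alpha_i\cdot y=0\text{ for }i\in I\}.
\]
By \eqref{hier}, applied at each level, $\Gamma_I$ is compact and $\dist(u(x),\Gamma_I)\to0$ as $|x|\to\infty$. Clearly $u(0)\in Z$.

We claim that $Z\cap\Gamma_I=\emptyset$. Otherwise $U_J(x)\in Z$ for some $J\subsetneq I$ and $x\in F_J$. Then $\alpha_i\cdot U_J\equiv0$ for $i\in I\setminus J$. If $\alpha_i\cdot U_J\equiv0$, and $j\in J$ is adjacent to $i$ in the Coxeter graph, equivariance gives $\alpha_j\cdot U_J\equiv0$. Hence $U_J\perp V_{I''}$, where $I''$ is the union of the components of $I$ that meet $I\setminus J$. Since $I'=I\setminus I''\subset J$, also $U_{I'}\perp V_{I''}$, and $W$ is split. This proves the claim.

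Let $A$ be a compact $G$-invariant neighborhood of $GZ$ disjoint from $\Gamma_I$, and define $\cP$ accordingly. For small $\varphi\in\cP$, Proposition \ref{prop}(b) shows that $W+\varphi\in\cW_I^-$, with the same maps $U_J$, $J\subsetneq I$. So $W+\varphi$ is not split, and it has the same $\Gamma_I$. The estimate \eqref{close} holds uniformly between minimizers for any two such potentials. With Lemma \ref{basic}(ii) this gives the following compactness property.
\begin{description}
\item[(C)] If $\varphi_l\to0$ in $\cP$ and $u_l\in\cM(W+\varphi_l)$, then along a subsequence $u_l-u\to0$ in $\cX$ for some $u\in\cM(W)$.
\end{description}
For the spaces \eqref{spaces}, Lemma \ref{spectrum} and interior $L^\infty$ estimates show that the range of $L$ is $\cY\cap N^\perp$. Hence ${\bf P}_1$ and ${\bf P}_2$ hold with $\cZ=\chi N$, where $\chi$ is a radial cut-off equal to $1$ on a large ball.

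Next we describe the perturbations that are available near $u(0)$. For small $r$, $\Sigma=u(B_r)$ is an embedded manifold. The stabilizer $H$ of $u(0)$ is generated by $G_I$ and by the reflections in those $\alpha_j$, $j\notin I$, for which $\alpha_j\cdot u(0)=0$. For these $\alpha_j\cdot u\equiv0$, so their reflections fix $\Sigma$ pointwise. In particular $H$ preserves $\Sigma$.

Let $B\subset A$ be a ball centered at $u(0)$, so small that its $G$-translates are equal or disjoint and that the nearest-point projection $\pi_\Sigma$ is smooth on $B$. Every $H$-invariant function in $C_c^\infty(B)$ extends to an element of $\cP$ supported in $GB$. If $x\in F_I$ and $u(x)\in GB$, then $u(x)\in B$, because $u(x)\in\Phi$. By equivariance the same holds for all $x$. Since $u^{-1}(u(0))=\{0\}$ and $u(0)\notin\Gamma_I$, we can shrink $B$ so that $u^{-1}(GB)\subset B_r$.

Let $\chi\in C_c^\infty(B)$ be a nonnegative radial cut-off equal to $1$ near $u(0)$. Let $O_0$ be a small ball with closure in the interior of $F_I$, so close to $0$ that $\chi=1$ near $u(\overline O_0)$. Given $\zeta$ and $\theta$ on $u(O_0)$, extend them $G_I$-invariantly to $\Sigma_0=u(G_IO_0)$. Then the functions
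\begin{equation}\label{test}
\varphi^\lambda=\chi\cdot(\zeta\cos\lambda\theta)\circ\pi_\Sigma
\end{equation}
satisfy the hypotheses of Lemma \ref{osc} with $O=G_IO_0$. We can concentrate $\zeta$ at any point of $u(O_0)$ and prescribe the gradient of $\theta$ there. Thus an identity between the integrals in Lemma \ref{osc}, valid for all $\zeta$ and $\theta$, implies the corresponding pointwise identity for all $\xi\neq0$.

\step3{Penalization.} Fix $u\in\cM(W)$, with $\Sigma$ and $\chi$ as above. The closed set $Gu(V_I)\cup\Gamma_I$ meets $Z$ only at $u(0)$. So there is $\varphi_1\in\cP$, $\varphi_1\ge0$, that vanishes on $u(V_I)$ and is positive on $Z\setminus\{u(0)\}$. Let $\varphi_0$ be the sum of $\varphi_1$ and of the extension of $\chi\dist^2(\cdot,\Sigma)$. Put $W_1=W+t\varphi_0$ with $t>0$ small.

Since $\varphi_0\ge0$ vanishes on the image of $u$, we have $u\in\cM(W_1)$. Let $u'\in\cM(W_1)$. Lemma \ref{basic}(iii) for $W_1$ gives
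\[
E_u(u'-u)+t\int\varphi_0(u')=0,
\]
where $E_u$ refers to $W$. Both terms are nonnegative, so $u'\in\cM(W)$ and $\varphi_0(u')\equiv0$. It follows that $u'(0)=u(0)$ and that $u'$, near $0$, parametrizes a neighborhood of $u(0)$ in $\Sigma$.

The second variation at $u'$ for $W_1$ is $Q_{u'}(v)+t\int(\varphi_0)_{uu}(u')[v,v]$, and again both terms are nonnegative. So every element of its kernel is tangent to $\Sigma$ near $x=0$. We have proved that, after an arbitrarily small perturbation,
\begin{description}
\item[(T)] all minimizers parametrize the same manifold near the origin, and the elements of their kernels are tangent to it there.
\end{description}
This perturbation creates no new minimizers, and it preserves hyperbolicity.

\step4{Hyperbolicity.} Assume (T). Let $u\in\cM(W)$ and $v\in N$, so that $v=Du\,X$ near $0$. Suppose that $q_v$ has finite rank. By Lemma \ref{osc}, \eqref{test} and \eqref{killing}, $X$ agrees on $O_0$ with a Killing field $X_0$. Both $v$ and $Du\,X_0$ solve the linearized equation, so $v=Du\,X_0$ on $V_I$ by unique continuation.

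Since $Du$ is injective near $0$, the field $X_0$ is equivariant. Thus $X_0(0)=0$, and the antisymmetric matrix $DX_0$ commutes with the reflections of $G_I$. Each $\alpha\in R_I$ is then an eigenvector of $DX_0$. Hence $X_0=0$ and $v=0$.

So Lemma \ref{sard} applies at every point of $\cM(W)$. By (C), finitely many of the neighborhoods it provides cover $\cM(W+\varphi)$ for all small $\varphi$. Intersecting finitely many open and dense sets, we find arbitrarily small $\varphi\in\cP$ for which all minimizers have trivial kernel. They are hyperbolic by Lemma \ref{spectrum}. Being isolated, they are finite in number by (C).

\step5{Uniqueness.} Assume that $\cM(W)$ is finite and consists of hyperbolic minimizers. By Step 3 we may also assume (T). Let $u_1,u_2\in\cM(W)$, and suppose that their forms \eqref{b} satisfy $b_1=b_2$ on $\cP$. We show that $u_1=u_2$.

Near $0$ we have $u_1=u_2\circ\gamma$ for a diffeomorphism $\gamma$, which preserves the chamber by \eqref{strict}. The same functions \eqref{test} serve for $u_1$ and $u_2$. Apply \eqref{symb-b} to both maps and change variables by $\gamma$ in the second integral. This gives
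\[
\frac1{|D\gamma^T\xi|^2}=\frac{|\det D\gamma|}{|\xi|^2}\qquad\text{on }O_0,\ \text{ for all }\xi\ne0 .
\]
Thus $D\gamma\,D\gamma^T=|\det D\gamma|^{-1}\mathrm{Id}$. Taking determinants we find $|\det D\gamma|=1$, so $\gamma$ agrees on $O_0$ with a rigid motion $\gamma_0$. By unique continuation $u_1=u_2\circ\gamma_0$ on $V_I$. By \eqref{strict}, $\alpha\cdot x$ and $\alpha\cdot\gamma_0(x)$ have the same sign for all $x$ and all $\alpha\in R_I$. Hence $\gamma_0$ is the identity.

If $u_1\ne u_2$, we can therefore choose $\varphi$ with $b_1(\varphi)\ne b_2(\varphi)$. By (C), for small $t$ the minimizers for $W+t\varphi$ lie on the branches through the points of $\cM(W)$, and they are hyperbolic. By \eqref{b} and \eqref{rel}, the relative action of the branches through $u_1$ and $u_2$ is nonzero for small $t\ne0$. By Lemma \ref{basic}(iii) they cannot both be minimizers. So the number of minimizers has decreased. After finitely many repetitions, each with an arbitrarily small perturbation, we reach a potential in $\cW_I$. This completes the proof of Theorem \ref{main}.\qed

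\section{The proof of Theorem \ref{triple}}\label{sec-triple}

We apply Lemmas \ref{osc} and \ref{sard} again. There are two new points. The translations of the three ends put $0$ in the essential spectrum of $L$, so we need weighted spaces. Also, there is no distinguished point at which $u$ is known to be one-to-one, so several sheets must be treated together.

In $C_j$ we use the coordinates $t=\tau_j\cdot x$, $s=n_j\cdot x$; there $t\ge c|x|$. Let $Y$ be the union of the three rays $\R_+\tau_j$. Let $\chi_j$ be a smooth cut-off supported in the interior of $C_j$, which for large $|x|$ is homogeneous of degree zero and equal to $1$ near the $j$-th ray. By ${\bf H}_4$ and the minimality of $\bar u_j$, there is $\mu>0$ with $T_j\ge\mu$ on the orthogonal complement of $\bar u_j'$. Recall that $\frac12|\bar u_j'|^2=W(\bar u_j)$ and $\sigma_j=\int|\bar u_j'|^2$.

\step1{Exponential convergence and centering.} Let $u$ be a triple junction, in the variable of the definition. Far from $Y$ it is close to a zero $a_i$, and $\Delta|u-a_i|^2\ge c|u-a_i|^2$ there. So $u-a_i$ and its derivatives are $O(e^{-\kappa\dist(x,Y)})$.

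The stress tensor
\[
\mathbb T_{\alpha\beta}=\partial_\alpha u\cdot\partial_\beta u-\delta_{\alpha\beta}\big(\tfrac12|\nabla u|^2+W(u)\big)
\]
is divergence free. Hence $P(t)=\int\chi_j^2\,u_t\cdot u_s\,ds$ has an exponentially small derivative. Since $P(t)\to0$, $P$ itself is exponentially small.

Let $z=\chi_ju_t$ and $y(t)=\int|z|^2ds$. The field $L_uz$ is exponentially small, so
\[
\tfrac12y''\ge\int|z_s|^2+W_{uu}(u)z\cdot z\,ds-Ce^{-\kappa't}.
\]
We have $\int z\cdot\chi_ju_s\,ds=P$, and $\chi_ju_s\to\bar u_j'(\cdot-h_j)$ in $L^2(\R)$. The spectral gap therefore gives $y''\ge\mu y-Ce^{-\kappa't}$ for large $t$. As $y$ is bounded, it decays exponentially. By elliptic estimates and an integration in $t$,
\begin{equation}\label{ends}
u(x)-\bar u_j(s-h_j)=O(e^{-\delta_0|x|})\quad\text{in }C_j,
\end{equation}
together with derivatives. Here $\delta_0>0$ depends only on $\mu$, the $\tau_j$ and the matrices $W_{uu}(a_i)$.

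On the $j$-th end $\mathbb T=-|\bar u_j'(s-h_j)|^2\,\tau_j\otimes\tau_j$, up to exponentially small terms. The flux of $\mathbb TX$ through a large triangle $\{\max_j\tau_j\cdot x=r\}$ therefore tends to $-\sum\sigma_j\tau_j\cdot X=0$ for a constant field $X$. For the rotation field $X=tn_j-s\tau_j$ it tends to $\sum\sigma_jh_j$. Hence $\sum\sigma_jh_j=0$; compare \cite{gui,g3}. The only linear relation among the $n_j$ is $\sum\sigma_jn_j=0$, so $h_j=n_j\cdot x_0$ for some $x_0$. Thus every triple junction is centered after an isometry. From now on we consider centered ones only.

\step2{The linearized operator.} This step follows a scheme familiar from the scalar equation \cite{dkp}. Let $\rho$ be a smooth positive function, comparable to $1+|x|$, with bounded first and second derivatives, and equal to $t$ on the support of $\chi_j$ for large $|x|$. Fix $\delta>0$, small in terms of $\delta_0$, $\mu$, the $\tau_j$ and the matrices $W_{uu}(a_i)$. Set
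\[
\cX=e^{-\delta\rho}H^2(\R^2;\R^2),\qquad\cY=e^{-\delta\rho}L^2(\R^2;\R^2).
\]
By \eqref{ends}, centered junctions differ by elements of $\cX$.

For $\delta^2<\mu$ the operators $(\omega+i\delta)^2+T_j$, $\omega\in\R$, are uniformly invertible. The Fourier transform in $t$ then gives
\[
\|e^{\delta t}w\|_{H^2}\le C\|e^{\delta t}(-\partial_t^2+T_j)w\|_{L^2}.
\]
Far from $Y$ the matrix $W_{uu}(u)$ is uniformly positive, and the analogous estimate for $L$, with the weight $e^{\delta\rho}$, follows by integration by parts. We combine these estimates by means of the $\chi_j$, whose derivatives are $O(1/|x|)$, and obtain
\[
\|w\|_\cX\le C\|Lw\|_\cY+C\|w\|_{L^2(B_r)}
\]
for some $r$. So $L:\cX\to\cY$ has a finite-dimensional kernel $N$ and a closed range. The range is the annihilator of $\widetilde N=\{v\in e^{\delta\rho}L^2:Lv=0\}$.

Let $v\in\widetilde N$. Far from $Y$ we have $\Delta|v|^2\ge c|v|^2$, so $|v|+|\nabla v|\le Ce^{C\delta|x|-\kappa\dist(x,Y)}$. By this and \eqref{ends}, the $L^2(ds)$ norm of $(-\partial_t^2+T_j)(\chi_jv)$ is $O(e^{-2\delta t})$. The component of $\chi_jv$ along $\bar u_j'$ is therefore an affine function of $t$, up to $O(e^{-2\delta t})$. The norm $y(t)$ of the orthogonal component satisfies $y''\ge\mu y-Ce^{-2\delta t}$ in the sense of distributions, and $y=O(e^{2\delta t})$. As $4\delta^2<\mu$, it follows that $y=O(e^{-2\delta t})$. Hence there are numbers $c_j,d_j$ with
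\[
v-\sum_j\chi_j\,(c_j+d_jt)\,\bar u_j'(s)\in\cX .
\]

The linear map $v\mapsto(c,d)\in\R^6$ has kernel $N$. Green's formula for two elements of $\widetilde N$ gives $\sum\sigma_j(c_j\tilde d_j-d_j\tilde c_j)=0$. So the image of this map is isotropic for a symplectic form, and it has dimension at most $3$. The fields $Du\,X$, with $X$ a Killing field, have a three-dimensional image: a translation gives $c_j=n_j\cdot X$, $d_j=0$, and the rotation gives $d_j=1$. Therefore
\begin{equation}\label{coker}
\widetilde N=N\oplus\{Du\,X:\ X\text{ a Killing field}\}.
\end{equation}
In particular $u$ is nondegenerate if and only if $N=0$. Every exponentially decaying solution of $Lv=0$ belongs to $N$.

Choose a space $\cZ$ of smooth compactly supported fields that is dual to $\widetilde N$. Then ${\bf P}_1$ holds. Let $\varphi$ be supported away from the zeros of $W$ and from the three connections, and let $w\in\cX$. The map $u+w$ has the same ends as $u$, so the flux computation of Step 1, for the potential $W+\varphi$, gives
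\[
\int\cF(\varphi,w)\cdot D(u+w)X=0\qquad\text{for every Killing field }X .
\]
For small $w$ these fields $D(u+w)X$, together with $N$, still form a space dual to $\cZ$. This proves ${\bf P}_2$.

\step3{The sheets.} The three connections and the three zeros form a Jordan curve $\Gamma$. Indeed, each minimizing connection is injective. Suppose two of them met away from their common endpoint. Exchanging the two arcs that join this endpoint to the meeting point would produce another minimizing connection. By uniqueness for the differential equation the two would then coincide, which is impossible.

Choose a closed disk $A$ in the interior of $\Gamma$ on which $W_u\ne0$; there is one near $a_1$. Let $\cP$ be the space of smooth functions supported in $A$. On large circles a junction $u$ is close to a loop that runs once around $\Gamma$. So $u^{-1}(A)$ is compact, and $u$ has degree $\pm1$ over $A$. By Sard's theorem there is an open disk $\Sigma_0\subset A$ over which $u$ is a covering, with finitely many sheets $y\mapsto x_l(y)$ and at least one. Given two junctions, we choose the same disk for both. To each sheet we associate
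\[
g_l(y,\omega)=|Du(x_l(y))^T\omega|^2,\qquad \rho_l(y)=|\det Du(x_l(y))|^{-1}.
\]

Consider a sheet of $u_1$ and a sheet of $u_2$, where possibly $u_1=u_2$. Suppose that their quadratic forms $g_l(y,\cdot)$ are proportional for all $y$ in an open set. Then locally $u_1=u_2\circ\gamma$ with $\gamma$ conformal, and so
\[
W_u(u_1)=\Delta u_1=|\det D\gamma|\,(\Delta u_2)\circ\gamma=|\det D\gamma|\,W_u(u_1).
\]
Since $W_u\ne0$ on $A$, $\gamma$ is a rigid motion. By unique continuation $u_1=u_2\circ\gamma$ on $\R^2$. The linear part of $\gamma$ preserves each of the three phase sectors, so it is the identity. The translation part vanishes because both junctions are centered. Thus $u_1=u_2$ and the two sheets are the same.

After shrinking $\Sigma_0$ we may therefore assume that, at each $y\in\Sigma_0$, the forms of distinct sheets are not proportional. Being positive definite, they are pairwise coprime polynomials in $\omega$.

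We use Lemma \ref{osc} with $\varphi^\lambda=\zeta(y)\cos(\lambda\omega\cdot y)$ and $O=u^{-1}(\Sigma_0)$. Let $v\in N$ and $X=(Du)^{-1}v$ on $O$. If $q_v$ has finite rank, \eqref{symb-q} gives
\[
\sum_l\rho_l(y)\,\frac{p_l(y,\omega)}{g_l(y,\omega)^2}=0\qquad\text{for all }y\in\Sigma_0,\ \omega\ne0,
\]
where $p_l$ is the value of $p_X(Du^T\omega)$ at $x_l(y)$. Clearing denominators shows that $g_l^2$ divides the quadratic polynomial $p_l$. So $p_l=0$. By \eqref{killing} and unique continuation, $v=Du\,X_0$ on $\R^2$ for a Killing field $X_0$, and \eqref{coker} gives $v=0$. Thus Lemma \ref{sard} applies to every centered junction.

Similarly, let $u_1\ne u_2$ be nondegenerate centered junctions. If $b_1=b_2$ on $\cP$, then \eqref{symb-b} shows that $\sum_l\rho_l/g_l$ is the same rational function of $\omega$ for $u_1$ and for $u_2$. This is impossible, since all the denominators are pairwise coprime. Hence
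\begin{equation}\label{distinct}
b_1(\varphi)\ne b_2(\varphi)\quad\text{for some }\varphi\in\cP .
\end{equation}

\step4{Conclusion.} Let $\cV_*$ be the set of $W\in\cV$ for which all centered junctions are nondegenerate and $E_{u_1}(u_2-u_1)\ne0$ for any two distinct ones. As in Lemma \ref{basic}(iii), two minimizing centered junctions have $E_{u_1}(u_2-u_1)=0$. So the conclusion of Theorem \ref{triple} holds in $\cV_*$.

We show that $\cV_*$ is dense. Fix $W\in\cV$ and $A$ as in Step 3. Let $d_W$ be the distance defined by the length element $\sqrt{2W}\,|dy|$, so that $\sigma_j=d_W(a_j,a_{j+1})$. By ${\bf H}_4$ the only minimal path from $a_j$ to $a_{j+1}$ is the orbit of $\bar u_j$. Therefore $d_W(a_j,y)+d_W(y,a_{j+1})\ge\sigma_j+c$ on $A$. A small $\varphi\in\cP$ changes all lengths by a factor close to $1$, and it does not change the length of paths that avoid $A$. Hence, for $\varphi$ in an open neighborhood $\cP_0$ of $0$ in $\cP$, the potential $W+\varphi$ lies in $\cV$, has the same $\bar u_j$, $\sigma_j$ and $T_j$, and has no critical point in $A$. Steps 1--3 apply to all these potentials with the same $\delta$.

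The pairs $(\varphi,u)$, with $\varphi\in\cP_0$ and $u$ a centered junction for $W+\varphi$, form a separable metric space. It is covered by countably many of the neighborhoods given by Lemma \ref{sard}. So the set of $\varphi$ that admit a degenerate junction is meager.

In the same way, the triples $(\varphi,u_1,u_2)$ with $u_1\ne u_2$ nondegenerate are covered by countably many neighborhoods, in each of which $u_1$ and $u_2$ lie on two distinct branches of nondegenerate junctions. The relative action of the two branches is continuous in $\varphi$. By \eqref{b}, \eqref{rel} and \eqref{distinct}, its zero set has empty interior. Baire's theorem now gives arbitrarily small $\varphi$ with $W+\varphi\in\cV_*$.

Finally we show that $\cV_*$ is a $G_\delta$ set. For $l\in\mathbb N$ consider the centered junctions with $|u-\bar u_j(n_j\cdot x)|\le le^{-|x|/l}$ in each $C_j$. Let $\cV_l$ be the set of potentials for which one of the following exists:
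\begin{description}
\item[(a)] such a junction $u$, with a solution of $L_uv=0$ that satisfies $|v|\le le^{-|x|/l}$ and $\max_{|x|\le l}|v|\ge1$;
\item[(b)] two such junctions with $\max_{|x|\le l}|u_1-u_2|\ge1/l$ and $E_{u_1}(u_2-u_1)=0$.
\end{description}
By Steps 1 and 2, $\cV\setminus\cV_*=\bigcup_l\cV_l$. The normalized connections, and with them the $\tau_j$, depend continuously on $W\in\cV$, by their uniqueness and the strict triangle inequalities. All junctions are bounded by $M$. Elliptic estimates and dominated convergence then show that each $\cV_l$ is closed. This completes the proof of Theorem \ref{triple}.\qed

\begin{remark}
Let $W$ satisfy ${\bf H}_3$ and the strict triangle inequalities. Choose one minimizing connection for each pair of zeros; as in Step 3 they form a Jordan curve $\Gamma$. Add to $W$ a small multiple of a function $\varphi_0\ge0$ with compact support that vanishes on $\Gamma$, is positive on $\overline B_M\setminus\Gamma$, and has positive second normal derivative along an arc of each connection. The $\sigma_j$ do not change, and the chosen connections become the only minimizing ones. An element $v$ of the new kernel of $T_j$ has the form $c(s)\bar u_j'$ on an interval. The conservation law $\bar u_j'\cdot v'-\bar u_j''\cdot v=0$ gives $c'=0$, so $v$ is a multiple of $\bar u_j'$. Thus the perturbed potential satisfies ${\bf H}_4$.
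\end{remark}

\end{document}
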